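\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand\Sp{\operatorname{Sp}}
\newcommand\End{\operatorname{End}}
\newcommand\ord{\operatorname{ord}}

\begin{document}
\title{On the uniqueness of the $p$-rank zero locus as a complete subvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$ the abelian varieties of $p$-rank zero form a complete subvariety $V_0$ of codimension $g$ in the moduli space $\A_g$, and no complete subvariety has smaller codimension. Keel and Sadun, following a suggestion of Oort, asked whether $V_0$ is the only one. We prove that for $p>g\ge3$ it is the only one whose generic $p$-rank is at most $g-\sqrt{2g}$. The positivity of Chern forms, on which the complex theory rests, is replaced by the growth of Hodge classes along a tower of inseparable isogenies.
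\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

The Chern classes $\lambda_i$ of the Hodge bundle on the moduli space $\A_g$ of principally polarized abelian varieties generate a ring that vanishes above degree
$$d_g:=g(g-1)/2 .$$
Since $\lambda_1$ is ample, a complete subvariety of $\A_g$ has dimension at most $d_g$, that is, codimension at least $g$ \cite{vdG}. Let us call an irreducible complete subvariety \emph{extremal} if it attains this bound. For $g=2$ there are many. For $g\ge3$ there are none over $\CC$, as Keel and Sadun proved \cite{KS}, and the true maximal dimension was found by Grushevsky, Mondello, Salvati Manni and Tsimerman \cite{GMST}.

Characteristic $p$ is different. As van der Geer and Looijenga explain in \cite{vdGL}, the Ekedahl-Oort strata give effective representatives of the $\lambda_i$ that meet the boundary properly, and such a representative of $\lambda_g$ is complete. It is Oort's locus $V_0$ of $p$-rank zero. One would like to know whether this accounts for the whole difference. Oort observed that the uniqueness of $V_0$ would give another proof of the theorem of Keel and Sadun, and they ask in \cite[Question 7.2]{KS} whether $V_0$ is the only extremal subvariety. We answer this for all but fewer than $\sqrt{2g}+1$ of the $g+1$ possible values of the generic $p$-rank.

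\begin{theorem}\label{thm:main}
Let $p>g\ge 3$ and let $X\subset\A_g\otimes\overline{\FF}_p$ be an irreducible complete subvariety of codimension $g$ with generic $p$-rank $f=g-m$. If $m\ge3$ and $f<m(m+1)/2$, then $X=V_0$. In particular, $X=V_0$ whenever $f\le g-\sqrt{2g}$.
\end{theorem}

Nothing is assumed about the singularities or the monodromy of $X$. By specialization the theorem holds over any algebraically closed field of characteristic $p$. It does not settle the whole question: the largest $p$-ranks, the ordinary case among them, and the primes $p\le g$ are not covered.

The main new tool is the following bound, which holds for arbitrary complete families.

\begin{theorem}\label{thm:big}
Let $A$ be an abelian scheme of relative dimension $g<p$ over a smooth projective variety $V$ in characteristic $p$. Let $G\subset A$ be a finite flat subgroup scheme with geometric generic fibre $\mu_{p^n}$. If the locus where $G$ is not of multiplicative type supports a big divisor, then $\dim V<g$.
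\end{theorem}

From \cite{GMST} we borrow the idea of intersecting $X$ with Hecke translates of $\A_1\times\A_{g-1}$: on such an intersection the elliptic curve is constant. In characteristic $p$ there is the danger that all these intersections lie in $V_0$, where they tell us nothing. This is the difficulty that Maulik, Shankar and Tang \cite{MST} and Jiang \cite{Jiang} overcame for curves in $\A_2$. We divide the abelian scheme by larger and larger multiplicative subgroups, as R\"ossler \cite{Ro} and Yuan \cite{Yuan} do over curves, and obtain in the limit a linear form on the cycles of $X$ that does not see $V_0$. A relation among the Chern classes of a zip then forces $X$ to have a large intersection with the smallest Ekedahl-Oort stratum of $p$-rank one. There Hecke symmetry produces a contradiction.

\section{Tautological classes and strata}

\subsection{Review of what we need}
The ground field is $\FF=\overline\FF_p$ with $p$ odd, and Chow groups have rational coefficients. Hecke correspondences and level structures are prime to $p$; we mostly suppress the latter. We write $V_f\subset\A_g$ for the locus of $p$-rank $\le f$, which has dimension $d_g+f$. We use the following facts.

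\smallskip
(A) The tautological ring $\R_g$ is the quotient of $\QQ[\lambda_1,\dots,\lambda_g]$ by the relations $c(\EE)c(\EE^\vee)=1$ and $\lambda_g=0$, where $\EE$ is the Hodge bundle. It is Gorenstein with socle in degree $d_g$, and $\R_g/(\lambda_{g-1})=\R_{g-1}$. The relation $\lambda_g=0$ comes from Riemann-Roch for the structure sheaf, and so holds for every abelian scheme over a smooth quasi-projective base \cite{vdG}. On a complete base $\lambda_1$ is nef \cite{MB}.

(B) The Ekedahl-Oort strata are quasi-affine. The closure of one of positive dimension is a union of strata, and one of these has codimension one in it \cite{Oort1}. A stratum that does not lie in the supersingular locus is irreducible at every level \cite{Chai,EvdG}. Hence so are $V_0$ for $g\ge3$ and $V_1$. The strata of the stack of zips are classifying stacks of groups with unipotent reduced identity component \cite{PWZ}, so line bundles on them are torsion.

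(C) The Hecke orbit of a point is dense in its central leaf, the locus where the polarized $p$-divisible group has the same isomorphism type (Chai-Oort; see \cite[Thm.\ I]{DvH}). Every principally polarized $p$-divisible group of height $2g$ occurs on $\A_g$, cf.\ \cite{Oort2}.

(D) For an abelian variety $A$ over a finitely generated field of characteristic $p$ we have $\End(A)\otimes\ZZ_p=\End(A[p^\infty])$ \cite{dJ2}.

(E) The divisor class group of a normal variety over $\FF$ has finite rank. (Pass to a smooth alteration \cite{dJ1}, for which the points of $\mathrm{Pic}^0$ are torsion.)

\subsection{Elliptic factors}
An \emph{elliptic factor} of a principally polarized abelian variety is an elliptic curve in it on which the polarization has degree prime to $p$. The points with an elliptic factor make up the images of the Hecke translates of $\A_1\times\A_{g-1}\to\A_g$. We refer to these finite maps, and to their iterates $\A_1^{g-h}\times\A_h\to\A_g$, as \emph{product maps}. Their codimension is $d_g-d_h$. Since $\A_g$ is smooth and $\A_1$ is affine, we find:
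\begin{equation}\label{eq:product}
\parbox{0.82\textwidth}{every irreducible component of the preimage of an extremal subvariety under a product map is of the form $\{\text{point}\}\times Y$, with $Y\subset\A_h$ extremal.}
\end{equation}

The next lemma is a variant of the computation of the tautological projection of $\A_1\times\A_{g-1}$ in \cite{vdG,CMOP}.

\begin{lemma}\label{lem:NL}
In $H^{2g-2}(\A_g,\QQ_\ell)$ the class $\lambda_{g-1}$ is a rational linear combination of the classes of product maps $\A_1\times\A_{g-1}\to\A_g$.
\end{lemma}

\begin{proof}
A smooth toroidal compactification identifies the cohomology of $\A_g$ over $\FF$ with that over $\CC$, compatibly with these classes. Over $\CC$, let $T_n$ be the Hecke operator of $\mathrm{diag}(\ell^nI_g,\ell^{-n}I_g)$ divided by its degree. For a compactly supported form $\omega$, the forms $T_n\omega$ are uniformly bounded and converge pointwise to the $\Sp_{2g}(\RR)$-invariant part of $\omega$ \cite{COU}. As $\A_1\times\A_{g-1}$ has finite volume, the classes $T_n[\A_1\times\A_{g-1}]$ converge to the class $\tau\in\R_g\otimes\RR$ of an invariant form. So $\tau$ lies in the real span of the classes of product maps.

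To determine $\tau$ we return to $\FF$. The cycle $V_0$ is Hecke invariant. So for $P\in\R_g$ of degree $d_{g-1}$, the number $V_0\cdot\tau P$ is the degree of $P$ on the pull-back of $V_0$ to $\A_1\times\A_{g-1}$, an effective cycle of dimension $d_{g-1}$. This is a nonzero linear form in $P$ that factors through the socle of $\R_{g-1}$. The same is true of $P\mapsto V_0\cdot\lambda_{g-1}P$, because $\lambda_{g-1}^2=0$. Since $\R_g$ is Gorenstein, $\tau$ is a nonzero multiple of $\lambda_{g-1}$.
\end{proof}

\subsection{Zips of small $p$-rank}
A zip of genus $n$ consists of a symplectic bundle $\mathcal H$ of rank $2n$, two Lagrangian subbundles $\EE$ and $\EE'$, and an isomorphism $\varphi:(\mathcal H/\EE)^{(p)}\to\EE'$. Comparing the two expressions for $c(\mathcal H)$ gives $c(\EE)c(\EE^\vee)=1$. The zip is superspecial where $\EE=\EE'$. A \emph{null line} is a line subbundle $\Lambda\subset\mathcal H/\EE=\EE^\vee$ such that $\varphi(\Lambda^{(p)})$ lies in the annihilator $\Lambda^\perp\subset\EE$.

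Over an algebraically closed field, a zip of $p$-rank $\le n-2$ has a null line. Indeed, we need a vector $v\ne0$ in the kernel of the Hasse-Witt map ($\varphi$ modulo $\EE$) with $\langle\varphi(v),v\rangle=0$. If that kernel has dimension $\ge2$, this single homogeneous equation has a solution. If the kernel is spanned by $v$, then the nilpotent part of the Hasse-Witt map is one block of size $\ge2$. So $v$ is the image of some $\varphi(w)$, and $\langle\varphi(v),\varphi(w)\rangle=0$ because $\EE'$ is Lagrangian.

\begin{lemma}\label{lem:zip}
Let $U$ be a smooth variety carrying a zip of genus $n\ge3$ with a null line. There is a class $\delta\in A^{d_n}(U)$, supported on the superspecial locus, such that every polynomial of degree $d_n$ in the $\lambda_i=c_i(\EE)$ lies in $\QQ\delta+\lambda_nA^\bullet(U)$.
\end{lemma}

\begin{proof}
Put $I=\varphi(\Lambda^{(p)})$ and $l=-c_1(\Lambda)$, and let $u_1,\dots,u_{n-2}$ be the Chern classes of $\Lambda^\perp/I$. With $u(t)=1+\sum u_it^i$ we have $c(\EE)=(1+l)(1-pl)u(1)$. So $\lambda_n=-pl^2u_{n-2}$ and
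\begin{equation}\label{eq:rel}
u(t)u(-t)=(1-l^2t^2)^{-1}(1-p^2l^2t^2)^{-1}.
\end{equation}
Let $S$ be the quotient of $\QQ[l,u_1,\dots,u_{n-2}]$ by these relations. The coefficient of $t^{2n-2}$ gives $l^{2n-2}=0$, and that of $t^{2n-4}$ shows that $u_{n-2}^2$ is a multiple of $l^{2n-4}$. Hence $\lambda_nu_{n-2}=0$ in $S$. The ring $S/(l)$ is spanned by the square free monomials in the $u_i$, so $S$ is spanned by their products with the powers $l^a$, $a\le2n-3$. Those with $a\le1$ have degree at most $1+d_{n-1}<d_n$. Those with $a\ge2$ that involve $u_{n-2}$ lie in $(\lambda_n)$. The others have degree at most $2n-3+d_{n-2}=d_n$, with equality for just one. So $S/(\lambda_n)$ has dimension at most one in degree $d_n$.

The zip is superspecial where the Lagrangian subbundles $\EE/I$ and $\EE'/I$ of $I^\perp/I$ coincide. Let $\delta$ be the pull-back of the class of the diagonal of the corresponding bundle of Lagrangian Grassmannians. It has degree $d_n$ and is a universal polynomial in the Chern classes of $\EE/I$ and $\EE'/I\cong(\EE^\vee/\Lambda)^{(p)}$. So it comes from an element $\delta\in S$. It remains to see that $\delta\notin(\lambda_n)$, and for this it suffices that $\delta u_{n-2}\ne0$ in $S$.

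We test this on a smooth projective toroidal compactification of $\A_n$, to which the zip extends \cite{EvdG,vdGL}. The bundle of lines in $\EE^\vee$ has dimension $d_n+2n-1$. The scheme of null lines is locally cut out in it by $n+1$ equations, namely by a section of a bundle of rank $n$ followed by a section of a line bundle. So it carries a refined class of dimension $d_n+n-2$, on which $S$ acts. Its superspecial locus is cut out by $d_n$ further equations and is a finite union of hypersurfaces in fibres $\PP^{n-1}$. This is the expected dimension, so $\delta$ maps the refined class to a positive combination of these hypersurfaces. On them $\EE$ is trivial and $l$ is the hyperplane class, so that
$$u_{n-2}=\frac{p^{n-1}-(-1)^{n-1}}{p+1}\,l^{n-2}$$
has positive degree.
\end{proof}

\section{Degenerations of multiplicative subgroups}

\subsection{Towers}
Let $X$ be an irreducible projective variety of dimension $d$ over an algebraically closed field of characteristic $p$, and fix an algebraic closure $\bar K$ of its function field. A \emph{model} is a smooth projective alteration of $X$ whose function field is embedded in $\bar K$. Any two models are dominated by a third \cite{dJ1}. We identify classes with their pull-backs, and divide intersection numbers on a model by its degree over $X$. For divisor classes, $x\le y$ means that $y-x$ is pseudo-effective; intersection with $d-1$ nef classes preserves such an inequality. The letter $C$ denotes positive constants that do not depend on the index $n$ below.

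We use two standard estimates. The first is Siu's inequality \cite[2.2.15]{Laz}: if $N,N'$ are nef on a projective variety of dimension $e$ and $N^e>eN^{e-1}N'$, then $N-N'$ is big. The second \cite{FL} says that on a smooth projective variety with ample class $M$, there is for each class $z$ of codimension $j$ a constant such that
\begin{equation}\label{eq:bound}
|z\cdot\alpha|\le C\,M^j\cdot\alpha\quad\text{for all pseudo-effective classes $\alpha$ of dimension $j$.}
\end{equation}
This applies when $\alpha$ is the push-forward of a product of nef classes.

Let $A/X$ be an abelian scheme of relative dimension $g$. A \emph{tower} is a subgroup $\mu_{p^\infty}\subset A_{\bar K}$. By the properness of the Hilbert scheme, for each $n$ the subgroups $\mu_{p^i}$ with $i\le n$ extend over some model to finite flat subgroup schemes $G_1\subset\dots\subset G_n$ of $A$. Let $\EE_n$ be the Hodge bundle of the \emph{dual} of $A/G_n$ and put $Q_n=c_1(\EE_n)$. This class is nef.

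The dual of the isogeny $A/G_{n-1}\to A/G_n$ has as kernel the Cartier dual $\Gamma_n$ of $G_n/G_{n-1}$, which is generically \'etale of order $p$. By \cite{OT} it is given in a line bundle $L_n$ by an equation $y^p=a_ny$, where $a_n$ is a nonzero section of $L_n^{p-1}$. Let $D_n$ be the divisor of $a_n$. The exact sequence
$$0\to\EE_{n-1}\to\EE_n\to L_n^{-1}|_{D_n}\to0$$
shows that $Q_n=Q_{n-1}+D_n$ and that
\begin{equation}\label{eq:chern}
\frac{c(\EE_n)}{c(\EE_{n-1})}=\frac{1-c_1(L_n)}{1-pc_1(L_n)}=1+\sum_{j\ge1}\Big(\frac p{p-1}\Big)^{j-1}D_n^j .
\end{equation}
Frobenius maps $G_{i+1}$ into $G_i^{(p)}$, since it does so generically. This gives a homomorphism $\Gamma_n^{(p)}\to\Gamma_{n+1}$ which is generically an isomorphism. If it is locally given by $y\mapsto wy$, then $a_{n+1}=w^{p-1}a_n^p$. Therefore
\begin{equation}\label{eq:growth}
D_{n+1}-pD_n\ \text{ is effective.}
\end{equation}
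In particular $Q_n-Q_0\le2D_n$, and $G_n$ is of multiplicative type exactly outside $D_n$.

\begin{proof}[Proof of Theorem \ref{thm:big}]
Suppose $\dim V\ge g$. After restricting to a general complete intersection we may assume that $\dim V=g$. Extend $G$ to a tower. Then some $D_i$ is big, so that by \eqref{eq:growth} every fixed class $M$ satisfies $M\le Cp^{-n}Q_n$ for large $n$. From \eqref{eq:growth} we also get $pQ_{n-1}\le Q_n+(p-1)Q_0$. Choose $\theta$ with $1/p<\theta<1/g$. Then there is an $n_0$ such that
$$Q_{n-1}\le\theta Q_n\qquad\text{for } n>n_0 .$$

Let $i_1,\dots,i_g>n_0$ and expand $D_{i_1}\cdots D_{i_g}=\prod_a(Q_{i_a}-Q_{i_a-1})$ as $\sum_s(-1)^sb_s$, where $b_s\ge0$ is the sum of the products in which exactly $s$ indices have been lowered. Then $(s+1)b_{s+1}\le(g-s)\theta b_s$. So the $b_s$ decrease, and
$$D_{i_1}\cdots D_{i_g}\ge b_0-b_1\ge(1-g\theta)\,Q_{i_1}\cdots Q_{i_g}\ge0 .$$

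By \eqref{eq:chern} we have $c(\EE_n)=c(\EE_{n_0})(1+P_1+\dots+P_g)$, where $P_j$ is a form of degree $j$ in $D_{n_0+1},\dots,D_n$ with all coefficients between $1$ and $2^g$. Hence $P_g\ge(1-g\theta)Q_n^g$. Let $M$ be ample on a model that carries $G_{n_0}$. For $j\ge1$, the estimate \eqref{eq:bound} and the inequality $Q_{n_0}+\dots+Q_n\le Q_n/(1-\theta)$ give
$$|c_j(\EE_{n_0})P_{g-j}|\le C\,M^jQ_n^{g-j}\le C'p^{-n}Q_n^g .$$
As $Q_n^g>0$, we get $c_g(\EE_n)>0$ for large $n$. This contradicts (A).
\end{proof}

\subsection{The limit form}
From now on $X\subset\A_g$, so that $Q_0=\lambda_1$ is big. Take finitely many towers, let $N_n$ be the sum of their classes $Q_n$, and put
$$s_j(n)=N_n^jM^{d-j},$$
with $M$ ample on some model. Another choice of $M$ changes these numbers by bounded factors, and $s_{j-1}\le Cs_j$. Define the \emph{rank} $k=k(N)$ as the largest $j\le d$ for which $s_j/s_{j-1}$ is unbounded, and as $0$ if there is none.

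For a single tower and $p>g$ we have
\begin{equation}\label{eq:k<g}
k<g .
\end{equation}
Indeed, if $k>0$, then by Siu's inequality $Q_n-Q_0$, and hence $D_n$, is big on a general complete intersection of dimension $k$ for a suitable $n$. So Theorem \ref{thm:big} applies.

\begin{lemma}\label{lem:subadd}
The rank is subadditive: $k(N+N')\le k(N)+k(N')$.
\end{lemma}

\begin{proof}
Suppose $k=k(N)<d$. Apply Siu's inequality on an irreducible complete intersection of $k$ ample $\QQ$-divisors close to $N_n$, and pass to the limit. For every product $R$ of $d-k-1$ nef classes this gives
$$N_n^{k+1}R\le(d-k)\frac{s_{k+1}}{s_k}\,N_n^kMR\le C\,N_n^kMR .$$
The same holds for $N'$. If $j>k(N)+k(N')$, then each monomial in $(N_n+N_n')^jM^{d-j}$ is therefore at most a constant times a monomial in $(N_n+N'_n)^{j-1}M^{d-j+1}$.
\end{proof}

Fix a nonprincipal ultrafilter along which $s_k/s_{k-1}\to\infty$ (any will do if $k=0$). For a cycle $z$ of dimension $k$ on a model put
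$$\gamma(z)=\lim\,(N_n^k\cdot z)/s_k(n).$$
This is finite by \eqref{eq:bound} and depends only on the numerical class of $z$. Since $\lambda_1$ is nef and big, $\gamma(\lambda_1^{d-k})>0$. We say that $\gamma$ \emph{kills} a closed subset of a model if it vanishes on all cycles supported there.

To check that $\gamma$ kills a proper closed subset $Z$ (with $k<d$), pass to a model on which the preimage of $Z$ is a divisor with smooth components, and take $M$ ample there. By \eqref{eq:bound}, applied on these components, it suffices that
\begin{equation}\label{eq:crit}
\gamma(Y\cdot M^{d-k-1})=0\quad\text{for each component $Y$.}
\end{equation}
For instance, $\gamma$ kills every divisor $D_i$ of each of the towers, because by \eqref{eq:growth}
$$N_n^kD_iM^{d-k-1}\le p^{i-n}s_{k+1}\le Cp^{-n}s_k .$$

\begin{proposition}\label{prop:rank}
Let $X\subset\A_g$ be extremal with generic $p$-rank $f=g-m$. If $0<f<m(m+1)/2$, then $X$ has a tower of rank $k>f$.
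\end{proposition}

\begin{proof}
Write the multiplicative part of $A_{\bar K}[p^\infty]$ as a direct sum of $f$ towers, and suppose that all have rank $\le f$. Take $r$ of them. Their sum has rank $k\le rf$ by Lemma \ref{lem:subadd}. Let $U$ be the complement, in a model, of their divisors $D_1$. Over $U$ their groups $G_1$ generate a multiplicative subgroup $G\subset A[p]$ of order $p^r$. The quotient $G^\perp/G$ defines a zip of genus $g-r$ and $p$-rank $\le f-r$, with the same rational classes $\lambda_i$ as $A$.

By (B), intersecting with $\lambda_1$ moves a cycle on $U$ into the preimage of strata of smaller dimension. So $\lambda_1^j=0$ on $U$ for $j>d_{g-r}+f-r$. But $\gamma$ kills the complement of $U$, and $\gamma(\lambda_1^{d_g-k})>0$. Hence $d_g-rf\le d_{g-r}+f-r$, which amounts to
$$rm\le f+r(r-1)/2 .$$
For $r=1$ this says $m\le f$. So we may take $r=m$, and get $m(m+1)/2\le f$, contrary to the assumption.
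\end{proof}

\subsection{Negligible subsets}
Now consider a single tower of rank $k$, with $0<k<d$. We call a closed subset $Z$ of a model \emph{negligible} if on no higher model, over no extension of the ground field and for no $n$, there lies over $Z$ a subvariety $V\not\subset D_n$ of dimension $k$ on which $D_n$ is big.

\begin{proposition}\label{prop:negl}
The form $\gamma$ kills every negligible subset.
\end{proposition}

\begin{proof}
We verify \eqref{eq:crit}. So let $Y$ be a prime divisor with $\gamma(Y\cdot M^{d-k-1})>0$; we must find a subvariety $V$ as above over $Y$. Make the ground field uncountable and replace the model by a very general complete intersection of dimension $k+1$. This leaves the numbers in question unchanged up to a constant factor, so we may assume $d=k+1$.

\emph{Step 1: some $D_n+Y$ is big.} Choose $b$ with $bM\ge Q_0$, and then $a$ with $\gamma(aY-bM)>0$. Write $aY-bM=M_1-M_2$ with $M_1,M_2$ ample. Then
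$$(Q_n+M_1)^{k+1}-(k+1)(Q_n+M_1)^kM_2\ \ge\ (k+1)Q_n^k(M_1-M_2)-Cs_{k-1},$$
and this is positive for a suitable $n$. By Siu's inequality $Q_n+aY-bM$ is big. Hence so is $D_n+Y$.

\emph{Step 2: a pencil.} On a higher model there is therefore a big and base point free linear system with a member $B$ supported on the preimage of $D_n\cup Y$. Since $C^{-1}M\le B\le CM$, the ratio $Q_i^kB/Q_i^{k-1}Q_0B$ is unbounded in $i$. Fix $i\ge n$ for which it exceeds $k$, pass to a model that carries $G_i$, and put $D=D_i$. Let $\B\to\PP^1$ be the normalized total space of a general pencil through $B$, with $B$ at $0$. Its fibres are connected by Bertini's theorem, and $D$ is big on its generic fibre $\B_\eta$ by Siu's inequality. Some component of $\B_0$ is not contained in $D$. For otherwise $D$ would be big on the whole model, and $s_{k+1}/s_k$ would be unbounded by \eqref{eq:growth}. Let $F\subset\B_0$ be the scheme theoretic closure of $\B_0\smallsetminus D$. It lies over $Y$.

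\emph{Step 3: specialization.} Regard a nonzero $\phi\in H^0(\B_\eta,eD)$ as a rational function on $\B$. On a general surface section of $\B$, the part of $\operatorname{div}\phi$ in $\B_0$ has intersection number at most $Ce$ with each component of that fibre. The intersection form of a connected fibre is negative semidefinite, with kernel spanned by the fibre. So this part of $\operatorname{div}\phi$ differs from a rational multiple of $\B_0$ by a divisor with coefficients $O(e)$.

Let $\Lambda_e\subset H^0(\B_\eta,eD)$ consist of the $\phi$ that have no pole along any component of $F$. By what we just saw, these extend near $\B_0$ to sections of $ceD$, for an integer $c$ independent of $e$. So $\Lambda_e$ is a free $\mathcal O_{\PP^1,0}$-module of rank $h^0(\B_\eta,eD)$. Its reduction modulo the maximal ideal injects into $H^0(F,ceD)$. Hence $h^0(F,ceD)$ grows like $e^k$, and $D$ is big on some reduced component of $F$. The image of that component in the model is the required $V$.
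\end{proof}

\section{The case of $p$-rank one}

\subsection{Complete divisors in $V_1$}
The following will be the start of our induction.

\begin{proposition}\label{prop:rank1}
For $g\ge4$, no extremal subvariety of $\A_g$ has generic $p$-rank one.
\end{proposition}

\begin{proof}
Call the image of $\A_1\times V_0$ under a product map $\A_1\times\A_{g-1}\to\A_g$ a \emph{sheet}, and the images of the $\{E\}\times V_0$ its \emph{slices}. Every central leaf of $p$-rank one contains a curve $\A_1^{\mathrm{ord}}\times\{B\}$. So by (C) the sheets are dense in $V_1$, and no Hecke orbit of $p$-rank one lies in a complete subvariety.

The group $\Sp_{2g}(\mathbb A_f^p)$ acts on the union of the function fields of $V_1$ at all levels. Let $K$ be the subfield of the functions that are constant on the general slice of every sheet, apart from the sheets in some proper closed subset. This subfield is stable under the group. We claim that $K=\FF$.

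Let $K_n$ be its part of level $n$, and let $\phi$ generate $K_n$ over the invariants of $\Sp_{2g}(\ZZ/n)$. As $g-1\ge3$, the locus $V_0\subset\A_{g-1}$ is irreducible at every level. Hence a slice of level $n$ is mapped to itself by a transvection, namely the one along any primitive vector in the Tate module of the factor of dimension $g-1$. There are finitely many transvections modulo $n$, so one of them, say $\tau$, serves for a dense set of sheets. Then $\phi-\tau\phi$ vanishes on a dense set, and $\tau$ acts trivially on $K_n$. The conjugates of $\tau$ generate $\Sp_{2g}(\ZZ/n)$. So $\Sp_{2g}(\hat\ZZ^p)$ acts trivially on $K$, and so does its normal closure $\Sp_{2g}(\mathbb A^p_f)$. On the standard sheet an element of $K$ is thus a Hecke invariant rational function of $E$, hence a constant. It takes the same value on all sheets, since these are translates of each other. This proves the claim.

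Now let $X$ be extremal of generic $p$-rank one. It is a divisor in $V_1$, and its Hecke translates have infinitely many components $X_i$, all complete. By (E) there is a nonconstant function $\phi$ on the normalization of $V_1\smallsetminus V_0$ whose divisor lies over finitely many $X_i$. By \eqref{eq:product} the general slice of a sheet misses these $X_i$. It also misses $V_0$ and is complete. So $\phi\in K$, a contradiction.
\end{proof}

\subsection{The smallest stratum of $p$-rank one}
In this subsection $2\le h<p$. Let $T_h\subset\A_h$ be the locus of $a$-number $\ge h-1$, and put $T_1=\A_1$. Its part $C_h$ of $p$-rank one is dense, has dimension $h$, and is both an Ekedahl-Oort stratum and a central leaf. The Hasse-Witt matrix identifies $T_h$ formally with the space of symmetric matrices of rank $\le1$. So $T_h$ is normal, it is smooth away from the superspecial points, and twice any divisor or formal branch of a divisor is Cartier. The closure of $T_h$ in the minimal compactification has a finite nonempty set of boundary points, the \emph{cusps}. For $h\ge3$ the divisor $\partial_h=T_h\smallsetminus C_h$ is the closure of the stratum with elementary sequence $(0,1,\dots,1)$. This stratum is not supersingular, so its generic member is geometrically simple by (B).

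Let $\Sigma$ be the $p$-divisible group of a supersingular elliptic curve. On $C_h$ the group $A[p^\infty]$ has a multiplicative part $\mu$ and an \'etale quotient, both of height one. The part $H$ in between becomes isomorphic to $\Sigma^{h-1}$ on a pro-\'etale cover. For $x\in C_h(\FF)$, the class of the extension $A[p^\infty]/\mu$ of $\QQ_p/\ZZ_p$ by $H$ defines a morphism of formal completions
$$z:\hat C_{h,x}\to\hat H_x .$$
By Serre-Tate theory it is formally smooth with fibre $\hat{\mathbb G}_m$. We call an irreducible subvariety of $T_h$ that meets $C_h$ \emph{split} if over its function field $H$ is a direct factor of $A[p^\infty]$ up to isogeny. Then $z$ is torsion, hence zero, on its germ at a general point. So a split subvariety has dimension at most one.

Let $W\subset T_h$ be complete and irreducible of positive dimension, and suppose it meets $C_h$. Its generic member $A$ has two properties.
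\begin{enumerate}
\item[(i)] If $A$ is geometrically isogenous to the product of a supersingular variety and $B$, then $\dim W<\dim B$. Indeed, $\lambda_1$ is ample on $W$ and torsion on $C_h$, so $W\cap\partial_h$ supports a big divisor. On an alteration of $W$ the variety $B$ extends to an abelian scheme, and we apply Theorem \ref{thm:big} to it.
\item[(ii)] If $A$ is simple, then $\End(A)\otimes\QQ$ is a field of degree $<2h$. It is commutative because it acts on the \'etale part, which has height one. If it had degree $2h$, then $A$ would be isogenous to a constant variety and $W$ would miss $\partial_h$, although $C_h$ is quasi-affine.
\end{enumerate}

\begin{lemma}\label{lem:sep}
Let $W\subset T_3$ be a complete irreducible surface meeting $C_3$. Over no separable extension of its function field is $\Sigma$ an orthogonal direct factor of $A[p^\infty]$.
\end{lemma}

\begin{proof}
Suppose it is, and let $K$ be the function field of $W$ over a large finite field. The homomorphism $\Sigma\to A[p^\infty]$ is defined over $\bar K$ and over a separable extension of $K$, hence over $K^{\rm sep}$. The quasi-homomorphisms defined over $K^{\rm sep}$ form a Galois stable subspace of a quaternion Hermitian plane. This subspace contains an anisotropic vector, so it is nondegenerate. By (D), the corresponding orthogonal projector is an idempotent of $\End(A)\otimes\QQ_p$. Its image has slope $1/2$, and so has even height.

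By (i) the variety $A$ is simple, and by (ii) the algebra $\End(A)\otimes\QQ$ is a field, necessarily of degree $2$ or $3$. In degree $2$ the image of the idempotent would have height $3$. So the field is cubic, hence totally real, and it decomposes $A[p^\infty]$ up to isogeny into self-dual factors. The factor that contains the \'etale part belongs to a place of degree one. It has height two and is thus ordinary. So $W$ is split, which is impossible for a surface.
\end{proof}

A \emph{special divisor} of $T_h$ is the image of $\{E\}\times T_{h-1}$ under a product map, with $E$ supersingular. There are infinitely many of them, and each has a cusp in its closure. For $h=2$ the next lemma is essentially a case of Jiang's theorem \cite{Jiang}; the proof is different.

\begin{lemma}\label{lem:special}
Let $W\subset T_h$ be a complete prime divisor meeting $C_h$, which is not split if $h=2$. Then $W\cap C_h$ meets infinitely many special divisors.
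\end{lemma}

\begin{proof}
By (C) the Hecke translates of $W$ have infinitely many components $W_i$. Consider the pairs $(Z,\beta)$, where $Z$ is a special divisor and $\beta$ is a prime divisor over $\partial_h$ on the normalization of $Z$. Let $o_i(Z,\beta)\in\QQ$ be the multiplicity of $\beta$ in the pull-back of $W_i$. We claim that modulo functions of finite support, the $o_i$ span a space of finite dimension.

If $h\ge4$, the generic member of $\beta$ contains just one elliptic curve. So each subvariety is the image of finitely many $\beta$ only. These images have dimension $h-2$, and $W_i\cap\partial_h$ has no component of larger dimension. Hence $o_i$ has finite support.

If $h\le3$, the images of the $\beta$ are finite in number. They are superspecial points for $h=2$, and components of the closed stratum of dimension one for $h=3$. Let $x$ be a geometric generic point of one of them, and extend the ground field so that $x$ becomes a closed point. The embeddings $v$ of $\Sigma$ as an orthogonal direct factor of $A_x[p^\infty]$ form a compact $p$-adic space. The locus in $\hat T_{h,x}$ to which $v$ lifts is a smooth formal divisor $\hat Z_v$. Every pair $(Z,\beta)$ over $x$ determines such a $v$, and $o_i(Z,\beta)$ is the order of $W_i|_{\hat Z_v}$ at $x$.

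This order is finite for every $v$. For otherwise $\hat Z_v$ is a formal branch of $W_i$, and $\Sigma$ is an orthogonal direct factor over a separable extension of the function field of $W_i$. For $h=3$ this contradicts Lemma \ref{lem:sep}. For $h=2$ the decomposition is unique, hence descends, and $W_i$ and $W$ would be split. By the rigidity of quasi-isogenies, a given jet of $\hat Z_v$ depends only on $v$ modulo a power of $p$. By compactness there is then an $r$ such that the order of every branch of $W$, at each of the finitely many $x$, depends only on $v$ modulo $p^r$. Hecke correspondences identify the branches of $W_i$ with branches of $W$, compatibly with the $p$-divisible groups. So the same $r$ serves for all $i$, and the claim follows.

By the claim and (E), some nonzero combination $\sum n_iW_i$ is the divisor of a function $\phi$ on the normalized closure of $T_h$ in the minimal compactification, while $\sum n_io_i$ has finite support. Suppose the lemma fails for $W$. Then it fails for all $W_i$. So for almost all $Z$ the function $\phi$ has neither zeros nor poles on the normalized closure of $Z$. It is constant there, and equal to its value at one of the finitely many cusps. So $\phi$ is constant, a contradiction.
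\end{proof}

\begin{proposition}\label{prop:dense}
Let $3\le h<p$ and let $W\subset T_h$ be a complete prime divisor meeting $C_h$. Then the points with an ordinary elliptic factor are dense in $W$.
\end{proposition}

\begin{proof}
Let $W'$ run over the closures of the components of the intersections $W\cap Z\cap C_h$, with $Z$ special. Each $W'$ comes from a complete divisor in $T_{h-1}$. By (i) its generic member contains only one supersingular elliptic curve, so it lies on finitely many $Z$ only. By Lemma \ref{lem:special} there are thus infinitely many $W'$, and they are dense in $W$. For $h\ge4$ we conclude by induction.

Let $h=3$. By Lemma \ref{lem:special}, a curve $W'$ that is not split has infinitely many points with an ordinary elliptic factor. So it suffices to derive a contradiction from the assumption that infinitely many $W'$ are split.

In the formal neighbourhood of the diagonal of $C_3\times C_3$, consider the locus to which the identity of $A[p^\infty]/\mu$ lifts. Near $(x,x)$ this is the equivalence relation defined by $z$. Its intersection with the $r$-th neighbourhood of the diagonal is finite over $C_3$, with fibres of length $r+1$, and hence flat. The fibre over a general point of a split curve $W'$ lies in $W'$, and these points are dense in $W$. So $W\cap C_3$ is stable under the relation. In other words, at a smooth point $x$ the germ $\hat W_x$ is the preimage under $z$ of a smooth formal curve $\mathcal C\subset\hat H_x$.

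Choose a split $W'$ along which $W$ is generically smooth, and write its generic member, up to an isogeny of degree prime to $p$, as $E\times B$. Then $H=\Sigma\times H_B$ on $W'$. Since $A[p^\infty]/\mu$ splits over a dense open part of $W'$, the map $z=(z_1,z_2)$ is defined on the whole formal neighbourhood of that part, after passing to a pro-\'etale cover. Hence $\mathcal C$ is invariant under the geometric monodromy of that open part.

By (i) and (ii), $B$ is geometrically simple and its endomorphism ring has rank $\le2$. By (D) it follows that $\End(H_B)=\ZZ_p$ over every finitely generated field of definition that is finite over the function field of $W'$. So the Galois image in $\operatorname{Aut}(\Sigma)$ defined by $H_B$ has no commutative open subgroup, and contains a commutator $\sigma$ of infinite order. Commutators lie in the geometric monodromy group and act trivially on the \'etale part. So $\mathcal C$ is invariant under $(z_1,z_2)\mapsto(z_1,\sigma z_2)$. If $z_1\ne0$ on $\mathcal C$, this automorphism of $\mathcal C$ has finite order, and then $z_2=0$ on $\mathcal C$. In either case one of the $z_j$ vanishes on $\hat W_x$. The corresponding factor $\Sigma$ is then a quotient of $A[p^\infty]$ over $\hat W_x$, and by duality an orthogonal direct factor. This contradicts Lemma \ref{lem:sep}.
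\end{proof}

\section{Descent to the smallest stratum}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $f\le g-\sqrt{2g}$, then $m\ge3$ and $m(m+1)/2>g$, so the last assertion follows from the first. If $f=0$, then $X=V_0$ because $V_0$ is irreducible. The case $f=1$ is excluded by Proposition \ref{prop:rank1}. We suppose $f\ge2$ and derive a contradiction, by induction on $g$.

\emph{Step 1: the induction hypothesis.} We claim that
\begin{equation}\label{eq:star}
\text{no point of $X$ of $p$-rank $\ge2$ has an ordinary elliptic factor.}
\end{equation}
Otherwise \eqref{eq:product} gives an extremal $Y\subset\A_{g-1}$ with generic $p$-rank between $1$ and $f-1$. It satisfies the hypotheses of the theorem and is not $V_0$.

By Proposition \ref{prop:rank} and \eqref{eq:k<g} there is a tower on $X$ of rank $k$ with
$$3\le f+1\le k\le g-1 .$$
Let $\gamma$ be its limit form, on a model $X'$ that carries $G_1$, and put $h=k+1$.

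The preimage in $X'$ of the image of a product map $\A_1^{g-k}\times\A_k\to\A_g$ is negligible. Indeed, let $V\not\subset D_n$ be a complete variety of dimension $k$ over it. After an alteration $V$ lifts to $\A_1^{g-k}\times\A_k$, and the elliptic curves are constant on it. If one of them is ordinary, then by \eqref{eq:star} the $p$-rank is constant on $V$, and $V$ misses $D_n$. If all are supersingular, then $G_n$ lies in the factor of dimension $k$, and $D_n$ is not big on $V$ by Theorem \ref{thm:big}. So by Proposition \ref{prop:negl}, $\gamma$ kills this preimage.

\emph{Step 2: splitting off elliptic curves.} For $j=g,g-1,\dots,h$ we construct a smooth projective variety $Y_j$ of dimension $d_j$, a morphism $\iota:Y_j\to X'$ that lifts along a product map $\A_1^{g-j}\times\A_j\to\A_g$, and a polynomial $P_j$ of degree $d_j-k$ in the $\lambda_i$, such that
$$\gamma(\iota_*P_j)\ne0 .$$
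Start with $Y_g=X'$ and $P_g=\lambda_1^{d_g-k}$. Suppose $Y_j$ is given, with $j>h$. The elliptic curves are constant on $Y_j$, so the $\lambda_i$ are pulled back from $\A_j$. Since $d_j-k>d_{j-1}$, we can write $P_j=\lambda_{j-1}P_{j-1}$ in $\R_j$, by (A). By Lemma \ref{lem:NL}, the class $\lambda_{j-1}$ is numerically equivalent on $Y_j$ to a combination of varieties of dimension $d_{j-1}$ that lift to $\A_1\times\A_{j-1}$. For one of them, $\gamma$ is nonzero on its intersection with $P_{j-1}$. We take for $Y_{j-1}$ a smooth alteration of it.

\emph{Step 3: reaching $T_h$.} Since $\gamma$ kills $D_1$, the open set $U=Y_h\smallsetminus\iota^{-1}D_1$ is not empty. The $g-h$ constant elliptic curves on $Y_h$ are supersingular. For otherwise the $p$-rank would be constant on $Y_h$ by \eqref{eq:star}, and its image would be negligible. So over $U$ the group $G_1$ lies in the factor $B$ of dimension $h$. The quotient $G_1^\perp/G_1$, taken in $B[p]$, defines a zip of genus $k\ge3$ on $U$ with the same rational classes $\lambda_i$. Its $p$-rank is at most $f-1\le k-2$. After replacing $Y_h$ by an alteration, we may therefore assume that it has a null line over $U$.

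By Lemma \ref{lem:zip} we have $P_h=c\delta+\lambda_kz$ on $U$, with $c\in\QQ$. Extend $z$ to $Y_h$, and extend $\delta$ to a cycle on the closure $Z$ of the superspecial locus of the zip. The identity then holds on $Y_h$ up to a cycle over $D_1$. By Lemma \ref{lem:NL} for $\A_h$ and by Step 1, we have $\gamma(\iota_*(\lambda_kz))=0$. So $\gamma(\iota_*\delta)\ne0$, and $\iota(Z)$ is not negligible.

On $Z$ the variety $B$ lies in $T_h$. The $p$-rank is thus at most one there, and on a subvariety $V\not\subset D_n$ over $\iota(Z)$ the divisor $D_n$ is supported on the preimage of $V_0$. If $D_n$ is big on $V$, then $V\to\A_g$ is therefore generically finite. It follows that the image of $Z$ in $T_h$ contains a complete irreducible subvariety $W$ of dimension $k=h-1$ that meets $C_h$. By \eqref{eq:product} we have $W\subset Y$, where $Y\subset\A_h$ is extremal and $\{\text{point}\}\times Y$ maps into $X$. In particular $Y$ inherits the property \eqref{eq:star}.

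\emph{Step 4: $Y$ has $p$-rank one.} By Proposition \ref{prop:dense} the points $x\in W$ with an ordinary elliptic factor $E_x$ are dense in $W$. By \eqref{eq:product} and \eqref{eq:star}, the whole slice $\{E_x\}\times V_0$ through such a point lies in $Y$; here $V_0\subset\A_{h-1}$ is irreducible since $h-1\ge3$. By (B) there are strata $S_0,\dots,S_{d_{h-1}}$ in this $V_0$, with $S_0$ superspecial and each in the boundary of the next. Let $W_i\subset Y$ be the closure of the union of the images of the $\{E_x\}\times S_i$. Then $W\subset W_0\subset W_1\subset\cdots$. No component of $W_{i+1}$ lies in $W_i$, as one sees from the Ekedahl-Oort type of its generic point. So the dimension goes up at every step, and
$$\dim W_{d_{h-1}}\ge h-1+d_{h-1}=d_h .$$
Hence $Y=W_{d_{h-1}}$ has generic $p$-rank one. As $h\ge4$, this contradicts Proposition \ref{prop:rank1}.
\end{proof}

\begin{remark}
The assumption $p>g$ enters only through Theorem \ref{thm:big}. The inequality $f<m(m+1)/2$ is used only in Proposition \ref{prop:rank}. We expect that an extremal subvariety of positive generic $p$-rank always has a tower of rank $g-1$; if so, the proof above gives the theorem for all $f\le g-3$. The ordinary case needs a further idea, since the zip in Step 3 then has no null line. Theorem \ref{thm:big} does say something about it: for $p>g$, a generically ordinary complete subvariety of $\A_g$ whose non-ordinary points all have $p$-rank zero has dimension at most $g-1$, because $D_1$ then has the same support as the divisor of the Hasse invariant.
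\end{remark}

\end{document}
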